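# Global weak solutions of the three-dimensional Stefan–Navier–Stokes problem with a sharp interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct weak solutions, for large data and on any time interval, of the three-dimensional two-phase Stefan problem in which the solid is at rest and the liquid obeys the full Navier–Stokes equations. Nothing in the model is regularised. The liquid region is open, and the momentum equation holds in all of it, with no exceptional set. If the initial temperature differs from the melting temperature almost everywhere, the phases are separated by a closed interface that has zero volume at every positive time. The construction starts from the state-dependent velocity obstacle that Gokieli, Kenmochi and Niezgódka used to model biofilm growth.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $0<T<\infty$, and put $Q=\Omega\times(0,T)$. The classical model of melting and freezing with natural convection is

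$$
\begin{aligned}
&\partial_te+\operatorname{div}(ev)=\Delta\theta,\qquad \theta=\Theta(e),\qquad \operatorname{div}v=0&&\text{in }Q,\\
&\partial_tv+(v\cdot\nabla)v-\nu\Delta v+\nabla\pi=f(\theta)&&\text{in }\{\theta>0\},\\
&v=0&&\text{in }\{\theta<0\}.
\end{aligned}\tag{1.1}
$$

Here $e$ is the enthalpy, $\theta$ the Kirchhoff temperature and $v$ the velocity. The melting temperature is $0$ and the latent heat is $1$. Accordingly, $\Theta$ is Lipschitz and

$$
\Theta=0\ \text{ on }[0,1],\qquad 0<a\le\Theta'\le A\ \text{ a.e. outside }[0,1].
$$

The set $\{0<e<1\}$ is called the mushy region.

To pose the momentum equation in distributions, one needs the liquid region to be open. In two dimensions this follows from continuity of $\theta$. In three dimensions the energy estimate gives only $v\in L^{10/3}(Q)$, whereas the critical space is $L^5(Q)$. Supercritical divergence-free drifts can destroy continuity even in linear equations; see [1].

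### 1.1 Previous results

- Cannon, DiBenedetto and Knightly solved the stationary problem [5] and the time-dependent problem in **two dimensions** [6], using a temperature-dependent penalty. See also DiBenedetto and Friedman [7].
- In three dimensions, DiBenedetto and O'Leary [8] treated the **linear Stokes system**, using regularity of the temperature outside an exceptional set.
- Rodrigues and Urbano [19] treated **shear-thickening fluids** in three dimensions, in a regime where the temperature is continuous.
- Results with the three-dimensional Navier–Stokes equations concern **regularised models**. Fukao and Kenmochi [9] regularise the interface. Gokieli, Kenmochi and Niezgódka [11] constrain the velocity through an enthalpy mollified at a fixed scale. Barbu, Ciotir and Danaila [4] either prescribe the velocity or smooth the enthalpy law.
- Without convection, the mushy region does not grow [12, 20]. With convection, O'Leary [18] proved that the enthalpy is constant in time almost everywhere in the mushy region.

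To my knowledge, global existence for (1.1) itself in three dimensions has remained open. I did not have access to the full texts of the older papers in this list, and no proof below depends on any of the listed results.

### 1.2 New results

Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the space $C^\infty_{c,\sigma}(\Omega)$ of divergence-free test fields. Fix a measurable set $\Sigma\subset\partial\Omega$, possibly empty, and put $W=\{\phi\in H^1(\Omega):\phi=0\text{ on }\Sigma\}$. The boundary conditions are

$$
v=0\text{ on }\partial\Omega,\qquad \theta=\theta_*\text{ on }\Sigma,\qquad \partial_n\theta+\alpha(\theta-\theta_*)=0\text{ on }\partial\Omega\setminus\Sigma .
$$

We assume

$$
\nu>0,\quad \alpha\ge0,\quad f\in C(\mathbb R;\mathbb R^3),\quad \theta_*\in H^1(\Omega)\cap L^\infty(\Omega),\quad e_0\in L^\infty(\Omega).
$$

Put $\theta_0=\Theta(e_0)$. Let $\Omega_0$ be the open set of points having a neighbourhood on which $\operatorname{ess\,inf}\theta_0>0$. For continuous $\theta_0$ this is $\{\theta_0>0\}$. The initial velocity $v_0$ is any element of the $L^2$-closure of $C^\infty_{c,\sigma}(\Omega_0)$.

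Given $\theta$, let $\mathcal L$ be the **largest** open subset of $Q$ on which $\theta>0$ a.e. Let $\mathcal S$ be the largest one on which $\theta<0$ a.e. Put

$$
\Gamma=Q\setminus(\mathcal L\cup\mathcal S),\qquad \mathcal L^0=\mathcal L\cup(\Omega_0\times\{0\}).
$$

A subscript $x$ or $t$ on one of these sets denotes its slice at that fixed value.

**Theorem 1 (existence).** *There exist $e\in L^\infty(Q)$ and $v\in L^\infty(0,T;H)\cap L^2(0,T;V)$, with $\theta=\Theta(e)\in\theta_*+L^2(0,T;W)$, having the following properties.*

**(a)** *For all $\phi\in C^1([0,T];W)$ with $\phi(T)=0$,*
$$
\int_Q\big(-e\,\partial_t\phi+(\nabla\theta-ev)\cdot\nabla\phi\big)+\alpha\int_0^T\!\!\int_{\partial\Omega}(\theta-\theta_*)\phi=\int_\Omega e_0\phi(0).
$$

**(b)** *Up to null sets, $\{\theta>0\}=\mathcal L$ and $\{\theta<0\}=\mathcal S$. On $\mathcal L\cup\mathcal S$, $|\theta|$ is locally bounded away from zero.*

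**(c)** *$v=0$ a.e. on $\{e<1\}$, that is, in the solid and in the mushy region.*

**(d)** *For all divergence-free $\varphi\in C_c^\infty(\Omega\times[0,T))^3$ supported in $\mathcal L^0$,*
$$
\int_Q\big(-v\cdot\partial_t\varphi+(v\cdot\nabla)v\cdot\varphi+\nu\nabla v:\nabla\varphi-f(\theta)\cdot\varphi\big)=\int_\Omega v_0\cdot\varphi(0).
$$

**(e)** *$\operatorname{ess\,lim}_{t\downarrow0}\|v(t)-v_0\|_2=0$. With $s=0$ and $v(0)=v_0$, for a.e. $t>s$,*
$$
\tfrac12\|v(t)\|_2^2+\nu\int_s^t\|\nabla v\|_2^2\le\tfrac12\|v(s)\|_2^2+\int_s^t\!\!\int_\Omega f(\theta)\cdot v.\tag{1.2}
$$

Theorem 1 alone would allow a set $\{e=1\}$ of positive measure, on which neither (c) nor (d) applies. Information about $\{0<e<1\}$ does not exclude this. The next theorem controls all of $\{\theta=0\}$.

**Theorem 2 (sharp interface).** *Let $(e,v)$ be any pair with the regularity in Theorem 1 that satisfies (a) and (c). For a.e. $x\in\Omega$ there is a waiting time $\tau(x)\in[0,T]$ such that:*

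1. *$\theta(x,t)=0$ and $e(x,t)=e_0(x)$ for a.e. $t<\tau(x)$.*
2. *The set $\Gamma_x\cap(\tau(x),T)$ has no accumulation point in $(\tau(x),T)$. At each time in this set, $(x,t)$ passes from $\mathcal L$ to $\mathcal S$ or from $\mathcal S$ to $\mathcal L$.*

*If $\theta_0\ne0$ a.e., then $v=0$ a.e. outside $\mathcal L$, and*
$$
\Gamma=Q\cap\partial\mathcal L=Q\cap\partial\mathcal S,\qquad |\Gamma_t|=0\quad\text{for every }t\in(0,T).
$$

**Theorem 3 (strong convergence).** *Suppose $|\{e_0=1\}|=0$. Then the velocity constructed in Theorem 1 vanishes a.e. outside $\mathcal L$ and is a strong $L^2(Q)$ limit of the approximations of Section 3. Moreover, (1.2) holds for a.e. $s$ and a.e. $t>s$.*

We do not claim uniqueness, continuity of $\theta$, or smoothness of $\Gamma$.

### 1.3 Method and credit

The starting idea comes from [10]. One replaces the unknown fluid domain by an obstacle $|v|\le p$, where $p$ depends on the state of the material and rises from $0$ to $\infty$ across a thin layer. In [10], the state is mollified and the layer is fixed. We penalise such an obstacle, evaluate it on the unmollified enthalpy, and let the layer collapse.

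A De Giorgi lemma replaces the mollifier. Applied at small scales, it makes the phases open. Applied at one fixed scale to the approximations, it switches the obstacle off near every point of $\mathcal L$, even where the velocities concentrate. The first use is in the spirit of [8]. Fixed-scale estimates for linear equations with supercritical drift appear in [1, 13, 17].

The convective term is handled by local compactness of the vorticity. The principle that oscillating potential flows contribute only a pressure is familiar from the incompressible limit [16]. Theorem 2 rests on a further argument, Lemma 7, in which the latent heat is essential.

Throughout, $s^\pm=\max(\pm s,0)$, and suprema of functions are essential suprema.

## 2. Local estimates for the enthalpy equation

Call a Lipschitz function $\Psi$ *admissible* if $0\le\Psi'\le A$ a.e. and $\Psi'\ge a$ a.e. outside $[0,1]$. Call $(e,b)$ a *local solution* for $\Psi$ if

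$$
e\in L^\infty(Q),\qquad \Psi(e)\in L^2(0,T;H^1),\qquad b\in L^{10/3}(Q)^3,\qquad \operatorname{div}b=0,
$$

and $\partial_te+\operatorname{div}(eb)=\Delta\Psi(e)$ in distributions, with $e(0)=e_0$. The initial condition makes sense because $\partial_te\in L^2(0,T;H^{-1})$. In particular, $e$ is weakly continuous from $[0,T]$ to $L^2(\Omega)$.

For a sign $\sigma=\pm1$ write $z=\sigma e$ and $z_0=\sigma e_0$. Call levels $h<k$ *regular* if $\sigma s\notin(0,1)$ for all $s\in(h,k)$.

**Lemma 1.** *Let $(e,b)$ be a local solution for an admissible $\Psi$, and let $h<k$ be regular. Put*
$$
u=\min\{(z-h)^+,k-h\},\qquad \eta(z)=(z-h)u-\tfrac12u^2,\qquad q(z)=\int_h^z\eta'(s)\Psi'(\sigma s)\,ds .
$$
*Then $u\in L^2(0,T;H^1)$, and for $0\le\phi\in C_c^\infty(\Omega\times[0,T))$,*
$$
a\int_Q|\nabla u|^2\phi\le\int_Q\big(\eta(z)(\partial_t\phi+b\cdot\nabla\phi)+q(z)\Delta\phi\big)+\int_\Omega\eta(z_0)\phi(0).\tag{2.1}
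$$

Note that $\eta$ is convex, $\eta'(z)=u$, and
$$
\tfrac12u^2\le\eta(z)\le(k-h)(z-h)^+,\qquad 0\le q\le A\eta .\tag{2.2}
$$

*Proof.* Put $\vartheta=\sigma\Psi(e)$. Since the levels are regular, $u=g(\vartheta)$ for a nondecreasing, $a^{-1}$-Lipschitz function $g$. Also $q(z)=G(\vartheta)$ with $G'=g$. Hence $u\in L^2(0,T;H^1)$ and
$$
\nabla\vartheta\cdot\nabla u\ge a|\nabla u|^2,\qquad \nabla q(z)=u\nabla\vartheta .
$$

Test the equation for $z$ with $u\phi$. Since $(z-h)\nabla u=u\nabla u$ and $\operatorname{div}b=0$, we have $\int zb\cdot\nabla(u\phi)=\int\eta(z)b\cdot\nabla\phi$. Therefore
$$
\int_0^T\langle\partial_tz,u\phi\rangle+a\int_Q|\nabla u|^2\phi\le\int_Q\big(\eta(z)b\cdot\nabla\phi+q(z)\Delta\phi\big).
$$

For the time derivative we argue as in [2]. Extend $z$ by $z_0$ to $t<0$. By convexity,
$$
\eta(z(t))-\eta(z(t-\delta))\le u(t)\,(z(t)-z(t-\delta)).
$$
Multiply by $\phi/\delta$, integrate, and let $\delta\downarrow0$. The difference quotients of $z$ converge in $L^2(0,T;H^{-1})$, so
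$$
-\int_Q\eta(z)\partial_t\phi-\int_\Omega\eta(z_0)\phi(0)\le\int_0^T\langle\partial_tz,u\phi\rangle .
$$
This proves (2.1). ∎

We use the following standard fact [14, Ch. II]. For $Y_j\ge0$, $K,\gamma>0$ and $D>1$,
$$
Y_{j+1}\le KD^jY_j^{1+\gamma},\quad Y_0\le K^{-1/\gamma}D^{-1/\gamma^2}\quad\Longrightarrow\quad Y_j\to0.\tag{2.3}
$$
Indeed, induction gives $Y_j\le D^{-j/\gamma}Y_0$.

For $B_r(x_0)\subset\Omega$ and $0<t_0\le T$, write
$$
Q_r=Q_r(x_0,t_0)=B_r(x_0)\times\big((t_0-r^2)^+,t_0\big),\qquad \Lambda=1+r^{-1/2}\|b\|_{L^{10/3}(Q_r)} .
$$

**Lemma 2 (De Giorgi lemma).** *There is $\varepsilon_0=\varepsilon_0(a,A)>0$ with the following property. In the setting of Lemma 1, suppose that $z\le h+M$ on $Q_r$, where $M>0$. If $t_0<r^2$, suppose also that $z_0\le h$ on $B_r(x_0)$. If*
$$
|\{z>h\}\cap Q_r|\le\varepsilon_0\Big(\frac{k-h}{M\Lambda}\Big)^{10}r^5,\tag{2.4}
$$
*then $z\le k$ a.e. on $Q_{r/2}$.*

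*Proof.* Parabolic rescaling multiplies the drift by $r$ and preserves $\Lambda$, so we may take $r=1$. Set
$$
r_j=\tfrac12+2^{-j-1},\quad h_j=k-2^{-j}(k-h),\quad d_j=h_{j+1}-h_j,\quad Y_j=|\{z>h_j\}\cap Q_{r_j}|.
$$
Choose smooth cutoffs $0\le\zeta_j\le1$ that equal $1$ on $Q_{r_{j+1}}$, have spatial support in $B_{r_j}$, and vanish for $t\le t_0-r_j^2$. We can arrange that $|\partial_t\zeta_j|+|\nabla\zeta_j|^2+|\nabla^2\zeta_j|\le C4^j$.

Apply (2.1) with the levels $h_j<h_{j+1}$, and call the truncation $u_j$. Take $\phi$ to be $\zeta_j^2$ times a smooth approximation of $1_{\{t<t_1\}}$, where $t_1<t_0$. The initial term vanishes by hypothesis. By (2.2) and Hölder's inequality,
$$
\sup_{t<t_0}\int_\Omega(u_j\zeta_j)^2+\int_{Q_1}|\nabla(u_j\zeta_j)|^2
\le C4^jd_jM\int_{\{z>h_j\}\cap Q_{r_j}}(1+|b|)
\le C4^jd_jM\Lambda Y_j^{7/10}.
$$
By the parabolic Sobolev inequality, the left side is at least
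$$
c\|u_j\zeta_j\|_{L^{10/3}(Q_1)}^2\ge c\,d_j^2Y_{j+1}^{3/5}.
$$
Hence
$$
Y_{j+1}\le C\Big(\frac{M\Lambda}{k-h}\Big)^{5/3}32^j\,Y_j^{7/6}.
$$
Now apply (2.3) with $\gamma=1/6$. ∎

The lemma requires no smallness of $\Lambda$.

Let $w$ be either $w_+=(e-1)^+$ or $w_-=e^-$. Take $(z,h)=(e,1)$ or $(-e,0)$, respectively. Every $k>h$ then gives regular levels. Choosing $M=\sup_{Q_r}w$ and solving (2.4) for $k-h$, we obtain, when $t_0\ge r^2$,
$$
\sup_{Q_{r/2}}w\le C\Lambda\Big(\frac{|\{w>0\}\cap Q_r|}{r^5}\Big)^{1/10}\sup_{Q_r}w.\tag{2.5}
$$

**Lemma 3.** *Every local solution for $\Theta$ has property (b) of Theorem 1.*

*Proof.* The substitution $e\mapsto1-e$, $\Theta\mapsto-\Theta(1-\cdot)$ exchanges the phases, so it suffices to treat the liquid. Given $(x_0,t_0)\in Q$, we apply Lemma 2 on $Q_r=Q_r(x_0,t_0+r^2/8)$ with
$$
z=-e,\qquad h=-1-2\delta,\qquad k=-1-\delta.\tag{2.6}
$$
Its conclusion is that $e\ge1+\delta$ on $Q_{r/2}$, which is a neighbourhood of $(x_0,t_0)$.

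Almost every point of $\{e>1\}$ is a Lebesgue point of $e$ and of $|b|^{10/3}$ with respect to parabolic cylinders. At such a point write $e(x_0,t_0)=1+3\delta$. As $r\to0$, we have $\Lambda\to1$ and $|\{e<1+2\delta\}\cap Q_r|=o(r^5)$. Thus (2.4) holds for small $r$, and the point lies in $\mathcal L$.

Now take any point of $\mathcal L$, and fix $r<\sqrt{t_0}$ with $Q_r\subset\mathcal L$. Since $e>1$ a.e. on $Q_r$, we may take $M=2\delta$. The right side of (2.4) is then independent of $\delta$, while the left side tends to $0$ with $\delta$. So $\theta\ge a\delta$ near the point for some $\delta>0$. ∎

**Lemma 4.** *Let $(e,b)$ be a local solution for $\Theta$, let $B\subset\Omega$ be a ball, and let $0\le s_0<s<t\le T$. Suppose that $e\ge1$ on $B\times(s_0,t)$ and $e\ge1+c$ on $B\times(s_0,s)$, where $c>0$. Then $B\times(s_0,t)\subset\mathcal L$. The symmetric statement holds for $\mathcal S$.*

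*Proof.* On this cylinder $w=e-1\ge0$ solves
$$
\partial_tw+b\cdot\nabla w=\operatorname{div}(\kappa\nabla w),\qquad a\le\kappa\le A,
$$
with $w\in L^2H^1$ and $\partial_tw\in L^2H^{-1}$. We use Moser's logarithmic test function. For $0<\delta<1$ let
$$
\ell=\log\frac{\|w\|_\infty+1}{w+\delta}\ge0 .
$$
Testing with $-\zeta^2/(w+\delta)$, where $\zeta\in C_c^\infty(B)$, gives
$$
\frac d{dt}\int\ell\zeta^2=-\int\big(\kappa|\nabla\ell|^2\zeta^2+2\kappa\zeta\nabla\ell\cdot\nabla\zeta+\zeta^2b\cdot\nabla\ell\big)\le C\int\big(|\nabla\zeta|^2+|b|^2\zeta^2\big).
$$
Integrating from a time in $(s_0,s)$ bounds $\int\ell\zeta^2$ at later times, uniformly in $\delta$. By Fatou's lemma, $w>0$ a.e. ∎

## 3. The obstacle approximation

Choose continuous obstacles $p_n:\mathbb R\to[0,\infty]$ with $p_n=0$ on $(-\infty,1]$ and $p_n=\infty$ on $[1+1/n,\infty)$. Let $\Pi_p$ be the projection of $\mathbb R^3$ onto the closed ball of radius $p$, with $\Pi_\infty=\mathrm{Id}$. We penalise the constraint $|v|\le p_n(e)$ by
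$$
R_n(e,v)=n\big(v-\Pi_{p_n(e)}v\big).
$$
This function is continuous. It is Lipschitz and monotone in $v$, and $R_n(e,0)=0$. Moreover,
$$
R_n(e,v)=nv\ \text{ if }e\le1,\qquad R_n(e,v)=0\ \text{ if }e\ge1+1/n.\tag{3.1}
$$

Choose admissible $\Theta_n\in C^1(\mathbb R)$ with $\Theta_n(0)=0$, $\inf\Theta_n'>0$, and $\Theta_n\to\Theta$ locally uniformly. They are obtained by approximating $\Theta'$ in $L^1_{\rm loc}$. Put
$$
e_*^n=\Theta_n^{-1}(\theta_*)\in H^1(\Omega),\qquad M_0=\max\{\|e_0\|_\infty,\ 1+\|\theta_*\|_\infty/a\}.
$$
Then $|e_*^n|\le M_0$.

Let $P_n$ be the orthogonal projection in $H$ onto the first $n$ Stokes eigenfunctions. It increases neither $\|v\|_2$ nor $\|\nabla v\|_2$, and
$$
\|v-P_nv\|_2\le\lambda_{n+1}^{-1/2}\|\nabla v\|_2,\qquad\lambda_n\to\infty.\tag{3.2}
$$

**Lemma 5.** *There exist $e_n\in e_*^n+L^2(0,T;W)$ and $v_n\in L^2(0,T;V)$, with time derivatives in $L^2(0,T;W^*)$ and $L^2(0,T;V^*)$ and initial values $e_0$ and $v_0$, that solve the following system. With $b_n=P_nv_n$, for a.e. $t$ and all $\phi\in W$, $\varphi\in V$,*
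$$
\langle\partial_te_n,\phi\rangle+\int_\Omega\big(\Theta_n'(e_n)\nabla e_n-e_nb_n\big)\cdot\nabla\phi+\alpha\int_{\partial\Omega}(\Theta_n(e_n)-\theta_*)\phi=0,\tag{3.3}
$$
$$
\langle\partial_tv_n,\varphi\rangle+\nu\int_\Omega\nabla v_n:\nabla\varphi+\int_\Omega\big((b_n\cdot\nabla)v_n+R_n(e_n,v_n)-f(\Theta(e_n))\big)\cdot\varphi=0.\tag{3.4}
$$
*They satisfy $|e_n|\le M_0$. With $\theta_n=\Theta_n(e_n)$ and $C$ independent of $n$,*
$$
\|v_n\|_{L^\infty H\cap L^2V}+\|b_n\|_{L^{10/3}(Q)}+\|\theta_n\|_{L^2H^1}+\|\partial_te_n\|_{L^2H^{-1}}+n\int_{\{e_n\le1\}}|v_n|^2\le C.\tag{3.5}
$$

*Proof.* Fix $n$. Let $M_1=\|v_0\|_2+T|\Omega|^{1/2}\max_{|s|\le M_0}|f(\Theta(s))|$, and consider the closed convex set
$$
\mathcal K=\{(\bar e,\bar v)\in L^2(Q)\times L^2(0,T;H):\ |\bar e|\le M_0,\ \|\bar v\|_{L^\infty H}\le M_1\}.
$$
For $(\bar e,\bar v)\in\mathcal K$, use the drift $P_n\bar v\in L^\infty(0,T;L^6)$ in (3.3)–(3.4). Replace $e_n$ by $\bar e$ in $\Theta_n'$, in $R_n$ and in the force.

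The two equations then decouple. Their transport terms are bounded skew-symmetric forms on $H^1$. The boundary and penalty terms are Lipschitz and monotone, and the principal parts are uniformly elliptic. By the theory of monotone parabolic equations [15, Ch. 2], there is a unique solution $(e,v)$ in the stated class.

Testing with $(e-M_0)^+$ and $-(e+M_0)^-$ gives $|e|\le M_0$. Testing with $v$ gives $\|v\|_{L^\infty H}\le M_1$. So the solution map sends $\mathcal K$ into itself. For fixed $n$, the energy estimates bound the solutions in $L^2H^1$ and their time derivatives in the dual spaces. The image is therefore relatively compact by the Aubin–Lions lemma [15, Ch. 1].

Suppose a sequence of inputs converges in $\mathcal K$. Along a subsequence, the outputs converge weakly in $L^2H^1$ and strongly in $L^2(Q)$. Their traces then converge strongly in $L^2$. Every term passes to the limit, and uniqueness identifies the limit. So the map is continuous, and Schauder's theorem gives a fixed point.

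Testing (3.4) with $v_n$ gives
$$
\frac12\frac d{dt}\|v_n\|_2^2+\nu\|\nabla v_n\|_2^2+\int_\Omega R_n(e_n,v_n)\cdot v_n=\int_\Omega f(\Theta(e_n))\cdot v_n.\tag{3.6}
$$
Since $R_n(e,v)\cdot v\ge0$, this and (3.1) bound the first and last terms of (3.5). The second term is bounded by interpolation.

Next test (3.3) with $\theta_n-\theta_*$. The time derivative contributes $\frac d{dt}\int(\widehat\Theta_n(e_n)-\theta_*e_n)$, where $\widehat\Theta_n(s)=\int_0^s\Theta_n$. The boundary term is nonnegative, and $\int e_nb_n\cdot\nabla\theta_n=0$. Hence
$$
\int_Q|\nabla\theta_n|^2\le C+\int_Q\big(|\nabla\theta_n|+M_0|b_n|\big)|\nabla\theta_*| .
$$
This bounds $\theta_n$, and (3.3) then bounds $\partial_te_n$. ∎

## 4. Proof of Theorem 1

Pass to a subsequence such that $e_n\rightharpoonup e$ weakly-$*$ in $L^\infty(Q)$, and $v_n\rightharpoonup v$ weakly in $L^2V$ and weakly-$*$ in $L^\infty H$. We may assume that $\theta_n$ and $|v_n|$ also converge weakly in $L^2H^1$. By (3.2), $b_n-v_n\to0$ in $L^2(Q)$, so $b_n\rightharpoonup v$ in $L^2V$.

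**Step 1: the enthalpy equation.** By Aubin–Lions, $e_n\to e$ in $L^2(0,T;H^{-1})$. Consequently,
$$
g_n\rightharpoonup g\text{ in }L^2H^1\quad\Longrightarrow\quad e_ng_n\rightharpoonup eg\text{ in }L^2(Q).\tag{4.1}
$$
Indeed, the products converge in distributions and are bounded in $L^2$.

Apply (4.1) to $g_n=\theta_n$, and note that $\theta_n-\Theta(e_n)\to0$ uniformly. We obtain
$$
\int_Q|\Theta(e_n)-\Theta(e)|^2\le A\int_Q(\Theta(e_n)-\Theta(e))(e_n-e)\to0 .
$$
Since $(e-1)^+$ is a Lipschitz function of $\Theta(e)$, it follows that
$$
\theta_n\to\theta:=\Theta(e),\qquad(e_n-1)^+\to(e-1)^+\qquad\text{in }L^2(Q).\tag{4.2}
$$
By (4.1), also $e_nb_n\rightharpoonup ev$. Passing to the limit in (3.3) proves (a). Lemma 3 then gives (b).

**Step 2: the solid is at rest.** Let $g\ge0$ be the weak limit of $|v_n|$. Write $(1-e_n)^+=1-e_n+(e_n-1)^+$. By (4.1), (4.2) and (3.5),
$$
\int_Q(1-e)^+g=\lim_n\int_Q(1-e_n)^+|v_n|=0 .
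$$
So $g=0$ a.e. on $\{e<1\}$, which means that
$$
\int_{\{e<1\}}|v_n|\to0.\tag{4.3}
$$
This proves (c).

**Step 3: the obstacle switches off near every point of $\mathcal L^0$.** We claim that each point of $\mathcal L^0$ has a relatively open neighbourhood $B\times I\subset\Omega\times[0,T)$, with $B$ a ball, and a number $\delta>0$ such that
$$
e_n\ge1+\delta\quad\text{and}\quad R_n(e_n,v_n)=0\qquad\text{a.e. on }B\times I,\text{ for all large }n.\tag{4.4}
$$
By (3.1), it is enough to prove the first assertion. Each $(e_n,b_n)$ is a local solution for $\Theta_n$. We apply Lemma 2 with the levels (2.6). For fixed $r$ and $\delta$, (3.5) bounds the right side of (2.4) from below, uniformly in $n$ and in the position of the cylinder.

Let $(x_0,t_0)\in\mathcal L$. By (b), there are $\delta>0$ and $r<\sqrt{t_0}$ such that $e\ge1+3\delta$ on $Q_r(x_0,t_0+r^2/8)$. By (4.2), the part of this cylinder where $e_n<1+2\delta$ has measure tending to zero. So (2.4) holds for large $n$.

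Let $x_0\in\Omega_0$. Choose $r$ and $\delta$ with $e_0\ge1+2\delta$ on $B_r(x_0)$. For small $t_1<r^2/4$, the entire cylinder $Q_r(x_0,t_1)$ has measure $t_1|B_r|$ below the threshold in (2.4). Thus $e_n\ge1+\delta$ on $B_{r/2}(x_0)\times(0,t_1)$ for all $n$.

This proves the claim. The lower bound passes to $e$, so it also shows that $\mathcal L^0$ is relatively open in $\Omega\times[0,T)$.

**Step 4: the momentum equation.** Let $B\times I$ be as in (4.4), and put $\omega_n=\operatorname{curl}v_n$ and $\omega=\operatorname{curl}v$. Test (3.4) with $\operatorname{curl}\psi$, where $\psi\in H_0^2(B)^3$. For large $n$ the penalty term vanishes on $I$. Also
$$
\Big|\int(b_n\cdot\nabla)v_n\cdot\operatorname{curl}\psi\Big|\le C\|b_n\|_3\|\nabla v_n\|_2\|\psi\|_{H^2},
$$
and $b_n$ is bounded in $L^4(0,T;L^3)$. Hence $\partial_t\omega_n$ is bounded in $L^{4/3}(I;H^{-2}(B))$. Since $\omega_n$ is bounded in $L^2(Q)$, Aubin–Lions gives
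$$
\omega_n\to\omega\quad\text{strongly in }L^2(I;H^{-1}(B)).\tag{4.5}
$$
For $\psi\in C_c^\infty(B\times I)^3$ we have $v_n\times\psi\rightharpoonup v\times\psi$ in $L^2(I;H_0^1(B))$. Therefore
$$
\int_Q(\omega_n\times v_n)\cdot\psi=\int_Q\omega_n\cdot(v_n\times\psi)\to\int_Q(\omega\times v)\cdot\psi.\tag{4.6}
$$

Let $\varphi$ be as in (d), and cover its support by finitely many sets $B\times I$. Then $R_n(e_n,v_n)\cdot\varphi=0$ for large $n$. The field $\psi$ in (4.6) need not be divergence-free, so a partition of unity gives (4.6) for $\psi=\varphi$.

Now use the identity $(v_n\cdot\nabla)v_n=\omega_n\times v_n+\frac12\nabla|v_n|^2$, together with $\operatorname{div}\varphi=0$ and $b_n-v_n\to0$ in $L^2(Q)$. This yields
$$
\int_Q(b_n\cdot\nabla)v_n\cdot\varphi=\int_Q(\omega_n\times v_n)\cdot\varphi+o(1)\to\int_Q(v\cdot\nabla)v\cdot\varphi .
$$
Finally, $f(\Theta(e_n))\to f(\theta)$ in $L^2(Q)$, and the remaining terms of (3.4) are linear. This proves (d).

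**Step 5: energy and initial value.** Integrate (3.6) over $(0,t)$ and drop the penalty term. Multiply by a bounded nonnegative function of $t$ and integrate again. Weak lower semicontinuity then gives (1.2) with $s=0$.

Let $\varphi_0\in C^\infty_{c,\sigma}(\Omega_0)$. By Step 3, $\operatorname{supp}\varphi_0\times[0,t_1)\subset\mathcal L^0$ for some $t_1>0$. Hence (d) gives
$$
\operatorname*{ess\,lim}_{t\downarrow0}\,(v(t),\varphi_0)=(v_0,\varphi_0).
$$
By density this also holds for $\varphi_0=v_0$. By (1.2), $\operatorname{ess\,lim\,sup}_{t\downarrow0}\|v(t)\|_2\le\|v_0\|_2$. Expanding $\|v(t)-v_0\|_2^2$ proves (e). ∎

## 5. Proof of Theorem 2

The pair $(e,v)$ is a local solution for $\Theta$, so Section 2 applies.

### 5.1 The liquid fraction has bounded variation in time

Let $\chi=\min\{e^+,1\}$, so that $e=w_+-w_-+\chi$. Apply (2.1) with $(z,h)=(e,1)$ and with $(z,h)=(-e,0)$. Divide by $k-h$ and let $k\downarrow h$. This shows that the distributions
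$$
\mu_\pm:=\Delta\theta^\pm-\operatorname{div}(w_\pm v)-\partial_tw_\pm
$$
are nonnegative in $Q$. Hence they are Radon measures.

By (c), $\chi v=v$, so $\operatorname{div}(\chi v)=0$. The enthalpy equation therefore becomes
$$
\partial_t\chi=\mu_+-\mu_-.\tag{5.1}
$$
Mollifying in time and using Fatou's lemma, we conclude that
$$
\chi(x,\cdot)\in BV_{\rm loc}(0,T)\qquad\text{for a.e. }x.\tag{5.2}
$$

Put $m_+=w_++\chi=e^+$ and $m_-=w_-+1-\chi=(1-e)^+$. By (5.1),
$$
\partial_tm_\pm+\operatorname{div}(w_\pm v)-\Delta\theta^\pm=-\mu_\mp\le0,\qquad\text{and}\qquad m_\pm\ge1\text{ on }\{w_\pm>0\}.\tag{5.3}
$$

### 5.2 The waiting period

**Lemma 6.** *Fix $t\in(0,T)$. For a.e. $x$ such that $\theta(x,\cdot)=0$ a.e. on $(0,t)$, we have $e(x,\cdot)=e_0(x)$ a.e. on $(0,t)$.*

*Proof.* We use a known fact [3]: if $U$ and $\Delta U$ are locally integrable, then $\Delta U=0$ a.e. on $\{U=0\}$. Here is a proof in three dimensions.

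Let $x_0$ be a density point of $\{U=0\}$ and a Lebesgue point of $\Delta U$. Put $U_r(y)=r^{-2}U(x_0+ry)$. Then $\Delta U_r\to\Delta U(x_0)$ in $L^1(B_1)$. Splitting $U_r$ into a Newtonian potential and a harmonic function gives
$$
\|U_r\|_{L^2(B_{1/2})}\le C\big(\|U_r\|_{L^1(B_1)}+1\big).
$$
By the density assumption and the Cauchy–Schwarz inequality,
$$
\|U_{r/2}\|_{L^1(B_1)}=32\|U_r\|_{L^1(B_{1/2})}\le o(1)\big(\|U_r\|_{L^1(B_1)}+1\big).
$$
So $U_r\to0$ in $L^1(B_1)$ along dyadic radii, and $\Delta U(x_0)=0$.

Now take $\xi\in C_c^\infty([0,t))$ and set
$$
U=\int_0^t\theta\xi\,ds,\qquad F=\int_0^t(w_+-w_-)v\,\xi\,ds .
$$
Since $w_\pm$ and $v$ belong to $L^2H^1$, we have $F\in W^{1,1}(\Omega)^3$. By (a) and $\operatorname{div}(\chi v)=0$,
$$
\Delta U-\operatorname{div}F=-\int_0^t(e-e_0)\xi'\,ds .
$$
In particular $\Delta U\in L^1$. On the set of $x$ in the statement, $U$ and $F$ vanish. Hence $\Delta U$ and $\operatorname{div}F$ vanish a.e. on that set. Letting $\xi$ range over a countable $C^1$-dense family proves the lemma. ∎

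### 5.3 A point leaves one phase only by entering the other

**Lemma 7.** *Fix $0<s<t<T$. The following holds for a.e. $x_0\in\Omega$. If $(x_0,s)\in\mathcal L$ and $\theta(x_0,\cdot)\ge0$ a.e. on $(s,t)$, then $\{x_0\}\times[s,t)\subset\mathcal L$. The same holds with $\mathcal S$ in place of $\mathcal L$ and $\theta\le0$ in place of $\theta\ge0$.*

*Proof.* We prove the first assertion, with $w=w_-$ and $m=m_-$. The second has the same proof with $w_+$ and $m_+$.

Let $N=\{x:w(x,\cdot)=0\text{ a.e. on }(s,t)\}$. After discarding a null set, we may assume that $x_0$ is a density point of $N$ and that, with $B_r=B_r(x_0)$,
$$
\int_{B_r}\int_0^T|v|^{10/3}=O(r^3)\qquad(r\to0).\tag{5.4}
$$
By Lemma 3 there are $c>0$ and $r_0<\min\{1,\sqrt s\}$ such that $e\ge1+c$ on $B_{r_0}\times(s-r_0^2,s)$. On this cylinder $w=m=0$. Put
$$
J=(s-r_0^2,t),\qquad S(r)=\sup_{B_r\times J}w\quad(0<r\le r_0).
$$

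*Step 1: $S$ decays rapidly.* For $t'\in[s,t]$, the cylinder $Q_r(x_0,t')$ lies in $B_r\times J$. On it,
$$
|\{w>0\}\cap Q_r|\le r^2|B_r\setminus N|=o(r^5),
$$
and (5.4) gives $\Lambda\le1+Cr^{2/5}$. Both bounds are uniform in $t'$. By (2.5), $S(r/2)\le o(1)S(r)$. In particular $S(r/2)\le2^{-11}S(r)$ for small $r$, so
$$
S(r)=o(r^{10}).\tag{5.5}
$$

*Step 2: the latent heat forces $S$ to vanish.* Let $\rho,d>0$ with $\rho+2d\le r_0$. Test (5.3) with a spatial cutoff $\zeta$ that equals $1$ on $B_{\rho+d}$ and is supported in $B_{\rho+2d}$. Integrate from a time at which $m=0$ on $B_{r_0}$. Since $\theta^-\le Aw$, for a.e. $t'\in J$ we get
$$
|\{w(\cdot,t')>0\}\cap B_{\rho+d}|\le\int m(\cdot,t')\zeta\le\int_J\!\int w\big(A|\Delta\zeta|+|v||\nabla\zeta|\big)\le Cd^{-2}S(\rho+2d).
$$
The constant $C$ is independent of $\rho$ and $d$.

Apply (2.5) on the cylinders $Q_d(y,t')$ with $y\in B_\rho$ and $t'\in[s,t]$. On each of them $\Lambda\le Cd^{-1/2}$ and $|\{w>0\}\cap Q_d|\le CS(\rho+2d)$. Therefore
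$$
S(\rho)\le Cd^{-1}S(\rho+2d)^{11/10}.
$$
For $r\le r_0$ and $\rho_j=r/2+2^{-j-1}r$, this reads
$$
S(\rho_{j+1})\le Cr^{-1}2^jS(\rho_j)^{11/10}.
$$
By (2.3), $S(r/2)=0$ whenever $S(r)\le c_1r^{10}$, where $c_1>0$ is independent of $r$. By (5.5), this holds for some small $r$.

*Step 3: conclusion.* Now $w=0$ on $B_{r/2}\times J$, so (5.3) gives $\partial_tm\le0$ there. Since $m\ge0$ and $m$ vanishes initially, $m=0$. That is, $e\ge1$ on $B_{r/2}\times J$. Lemma 4 gives $B_{r/2}\times J\subset\mathcal L$. ∎

### 5.4 End of the proof

Fix $x$ outside a null set so that the following hold:

- Property (5.2) holds at $x$.
- Lemmas 6 and 7 hold at $x$ for all rational $s$ and $t$.
- The sets $\{\theta(x,\cdot)>0\}$ and $\{\theta(x,\cdot)<0\}$ agree a.e. with the disjoint open sets $\mathcal L_x$ and $\mathcal S_x$.

The third condition is available by Lemma 3 and Fubini's theorem. The function $\chi(x,\cdot)$ equals $1$ a.e. on $\mathcal L_x$ and $0$ a.e. on $\mathcal S_x$. It has essential one-sided limits at every point of $(0,T)$.

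Since $\mathcal L_x$ and $\mathcal S_x$ are open, Lemma 7 yields the following rule.

> **(R)** If an open interval $I\subset(0,T)$ misses $\mathcal S_x$ and contains a point of $\mathcal L_x$, then all later points of $I$ lie in $\mathcal L_x$. The same holds with the two sets exchanged.

Let $t_0<T$ be the right endpoint of a component of $\mathcal L_x$. Since $t_0\notin\mathcal L_x$, rule (R) shows that every neighbourhood of $t_0$ meets $\mathcal S_x$. So $\mathcal S_x$ accumulates at $t_0$ from the right, and $\chi(x,t_0+)=0$. Hence some interval $(t_0,t_0+\delta)$ misses $\mathcal L_x$. This interval contains points of $\mathcal S_x$ arbitrarily close to $t_0$, so by (R) it lies in $\mathcal S_x$.

Thus each component of $\mathcal L_x$ that ends before $T$ is immediately followed by a component of $\mathcal S_x$. The same argument applies with the phases exchanged. Each switch is a jump of $\chi(x,\cdot)$ of size one. By (5.2), the switches that follow a given component cannot accumulate before $T$.

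Set $\tau(x)=\inf(\mathcal L_x\cup\mathcal S_x)$, with $\tau(x)=T$ if this set is empty. We have proved assertion 2. On $(0,\tau(x))$ we have $\theta(x,\cdot)=0$ a.e., so Lemma 6 gives assertion 1.

Now suppose that $\theta_0\ne0$ a.e. Assertion 1 forces $\tau=0$ a.e. Assertion 2 then gives $|\Gamma|=0$, and (c) gives $v=0$ a.e. outside $\mathcal L$.

If a point of $\Gamma$ had a neighbourhood missing $\mathcal L$, then $\theta<0$ a.e. on that neighbourhood, and the point would lie in $\mathcal S$. So $\Gamma\subset\partial\mathcal L$, and likewise $\Gamma\subset\partial\mathcal S$. The reverse inclusions within $Q$ hold because $\mathcal L$ and $\mathcal S$ are open and disjoint.

Finally, fix $t\in(0,T)$. Let $E$ be the Borel set of points $x$ that switch from $\mathcal S$ to $\mathcal L$ at time $t$. Put
$$
D_\delta(x)=\frac1\delta\int_0^\delta\big(e(x,t+s)-e(x,t-s)\big)\,ds .
$$
These functions are uniformly bounded, and $\liminf_{\delta\downarrow0}D_\delta\ge1$ a.e. on $E$. Weak continuity of $e$ in time gives $\int_ED_\delta\to0$. By Fatou's lemma, $|E|=0$. The opposite switch is treated in the same way, so assertion 2 gives $|\Gamma_t|=0$. ∎

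## 6. Proof of Theorem 3

By Theorem 2, $e(x,t)=e_0(x)$ a.e. on $\{\theta=0\}$. The hypothesis therefore gives $|\{e=1\}|=0$, so $Q\setminus\mathcal L=\{e<1\}$ up to a null set. By (4.3), $v=0$ a.e. outside $\mathcal L$, and $y_n:=v_n-v\to0$ in $L^1(Q\setminus\mathcal L)$.

Cover $\mathcal L$ by countably many cylinders on which (4.5) holds. After passing to a diagonal subsequence, for a.e. $t$ the sequence $y_n(t)\in V$ is bounded in $H$ and
$$
y_n(t)\to0\text{ in }L^1(\Omega\setminus\mathcal L_t),\qquad\operatorname{curl}y_n(t)\to0\text{ in }\mathcal D'(\mathcal L_t).
$$
Fix such a $t$ and $\varepsilon>0$. We claim that
$$
\big(\|y_n(t)\|_2-\varepsilon\|\nabla y_n(t)\|_2\big)^+\to0.\tag{6.1}
$$

If not, some subsequence is bounded in $V$ and bounded away from zero in $H$. A further subsequence converges weakly in $V$ and strongly in $H$ to some $y\ne0$. This limit satisfies $\operatorname{curl}y=0$ in $\mathcal L_t$ and $y=0$ a.e. outside $\mathcal L_t$. The gradient of a Sobolev function vanishes a.e. on its zero set, so $\operatorname{curl}y=0$ a.e. in $\Omega$. But $\|\nabla y\|_2=\|\operatorname{curl}y\|_2$ for $y\in V$. Hence $y=0$, a contradiction.

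By (6.1), dominated convergence and (3.5),
$$
\limsup_n\|y_n\|_{L^2(Q)}\le C\varepsilon .
$$
Thus $v_n\to v$ in $L^2(Q)$. Along a subsequence, $v_n(s)\to v(s)$ in $H$ for a.e. $s$. Integrating (3.6) between two such times and passing to the limit gives (1.2). ∎
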